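\documentclass[a4paper]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amsthm,amssymb,fullpage,hyperref}

\newcommand{\QQ}{\mathbf{Q}}
\newcommand{\ZZ}{\mathbf{Z}}
\newcommand{\FFpb}{\overline{\mathbf{F}}_p}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\Gal}{\mathrm{Gal}}
\newcommand{\rb}{\overline{r}}
\newcommand{\rss}{\overline{r}^{\mathrm{ss}}}
\newcommand{\JAH}{J^{\mathrm{AH}}_\sigma}
\newcommand{\cst}[1]{\underline{#1}}

\theoremstyle{definition}
\newtheorem{defn}{Definition}[section]
\theoremstyle{plain}
\newtheorem{thm}[defn]{Theorem}
\newtheorem{lem}[defn]{Lemma}
\newtheorem{prop}[defn]{Proposition}
\newtheorem{hypo}[defn]{Hypothesis}
\newtheorem{thmx}{Theorem}
\renewcommand{\thethmx}{\Alph{thmx}}
\theoremstyle{remark}
\newtheorem{rem}[defn]{Remark}

\title{A short proof that generic Serre weights come in packets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

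\begin{abstract}
Let $K/\QQ_p$ be a finite extension with ramification degree $e$, and let $\rb\colon G_K\to\GL_2(\FFpb)$ be reducible. For weakly generic $\rb$, Steinmetz described the spaces of extensions attached to Serre weights by initial segments of an explicit basis, and deduced that $W(\rb)$ is a disjoint union of packets. We replace his combinatorial argument by one short lemma about the carries in a congruence modulo $p^f-1$. The proof needs only that the inertial exponents lie in $[e,p-1]$, rather than in $[e,p-e]$. For $e=2$ this confirms an expectation of Steinmetz.
\end{abstract}

\maketitle

\section{Introduction}

The weight part of Serre's conjecture \cite{ser87} predicts the weights in which a mod $p$ Galois representation is modular. Its version for totally real fields was formulated in \cite{bdj10} for $p$ unramified and in \cite{blgg13} in general. The proof was completed in \cite{gls15}, for odd $p$ and under a Taylor--Wiles hypothesis. The prediction is local: it attaches a set $W(\rb)$ of Serre weights to each continuous $\rb\colon G_K\to\GL_2(\FFpb)$, where $K/\QQ_p$ is finite, say of residue degree $f$ and ramification degree $e$.

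We are concerned with reducible representations
\[
\rb\sim\begin{pmatrix}\chi_1&*\\0&\chi_2\end{pmatrix},\qquad \chi:=\chi_1\chi_2^{-1}.
\]
A weight $\sigma\in W(\rss)$ belongs to $W(\rb)$ exactly when the extension class $c_{\rb}$ lies in a subspace $L_\sigma\subseteq H^1(G_K,\FFpb(\chi))$ defined by crystalline lifts. Extending \cite{ddr16} and \cite{cegm17}, Steinmetz \cite{ste22} constructed a basis of this cohomology group and showed that each $L_\sigma$ is spanned by part of it. Which part is specified only indirectly, by the solubility of certain equations. In \cite{ste23} he solved these equations for \emph{weakly generic} $\rb$, meaning that the exponents $n_i$ of $\chi$ on inertia lie in $[e,p-e]$.

We give a short proof of the two main theorems of \cite{ste23}. It works whenever all $n_i$ lie in $[e,p-1]$, in which case we call $\rb$ \emph{mildly generic}. The basis then consists of classes $c_{i,j}$, for $i\in\ZZ/f\ZZ$ and $0\le j<e$, together with a class $c_{\mathrm{un}}$ if $\chi$ is trivial and a class $c_{\mathrm{tr}}$ if $\chi$ is cyclotomic.

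\begin{thmx}
Let $\rb$ be mildly generic and $\sigma\in W(\rss)$. There are explicit integers $\ell_i\in[0,e]$ such that $L_\sigma$ is spanned by the $c_{i,j}$ with $j<\ell_i$, together with $c_{\mathrm{un}}$ and $c_{\mathrm{tr}}$ in the cases listed in Thm.~\ref{thm:ste}.
\end{thmx}

Grouping the weights by the value of $w=(e-\ell_i)_i$ partitions $W(\rss)$ into packets $P_w$. We give the index set $[0,e]^f$ the product order.

\begin{thmx}
Let $\rb$ be mildly generic. If $\rb$ is tr\`es ramifi\'ee, then $W(\rb)$ consists of one explicit weight. Otherwise there is a $w^{\max}\in[0,e]^f$ with
\[
W(\rb)=\coprod_{w\le w^{\max}}P_w.
\]
\end{thmx}

The precise statements are Thm.~\ref{thm:A} and Thm.~\ref{thm:B}. They allow $p=2$, and for weakly generic $\rb$ they are \cite[Thms.~4.4 and 4.10]{ste23}. The method also bounds the sizes of the packets (Prop.~\ref{prop:size}). We discuss the hypothesis in \S\ref{sec:generic}.

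The packet decomposition goes back to Diamond and Savitt \cite{ds15}, who assumed $n_i\in[e,p-1-e]$. In the weakly generic case the only earlier proof we know is \cite[\S5]{ste23}. It solves a congruence for the weight by a recursive algorithm and classifies the cases with more than one solution. It then computes $p$-adic valuations case by case, and ends with a count that relies on knowing $\dim L_\sigma$. We do not solve the congruence. We record its carries $g_i$ and show that, for all weights but one, they lie in $\{0,1,2\}$ and obey two simple rules (Lem.~\ref{lem:carry}). The basis vectors in $L_\sigma$ can then be read off. This argument occupies \S\S\ref{sec:carries}--\ref{sec:read}.

Our starting point is the same as that of \cite{ste23}, namely Thms.~\ref{thm:gls} and \ref{thm:ste} below, which hold for every reducible $\rb$. We use no result proved in \cite{ste23}, but several ideas are borrowed. The vector $\ell$, the deduction of Thm.~B from Thm.~A, and the counting of packets by subsets $J$ follow that paper. The formula for $\ell$ appears earlier in \cite[Thm.~1.2]{bs22}, for a Kummer-theoretic basis that depends on $\sigma$. Up to indexing, our carries are combinations of the invariants $\alpha_i$ of rank one Kisin modules in \cite[\S5]{gls15}. The carrying operation in Lem.~\ref{lem:carry} is a ramified form of the operation on strings $(1,p-1,\dotsc,p-1,p)$ that underlies maximality when $e=1$; see \cite[\S7.2]{ddr16} and \cite[\S3.3]{cegm17}.

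\subsection{Notation}

Let $k$ be the residue field of $K$, let $q=p^f$, and let $I_K\subset G_K$ be the inertia group. Fix a uniformiser $\pi_K$ as in \cite[\S2.1]{ste22} and a root $\varpi$ of $X^{q-1}+\pi_K$. Label the embeddings $\tau_i\colon k\to\FFpb$ by $i\in\ZZ/f\ZZ$ so that $\tau_{i+1}=\tau_i^p$. The fundamental characters $\omega_i(\gamma)=\tau_i(\gamma(\varpi)/\varpi)$ of $I_K$ have order $q-1$ and satisfy $\omega_{i+1}=\omega_i^p$.

Intervals are intervals of integers. Tuples are indexed by $\ZZ/f\ZZ$, and $\cst{d}$ denotes the constant tuple with value $d$. For $a\in\ZZ^f$ put
\[
\Omega_i(a)=\sum_{j=0}^{f-1}p^ja_{i+j},\qquad
\omega^a=\prod_j\omega_j^{a_j}=\omega_i^{\Omega_i(a)}.
\]
Then $\Omega_i(\cst{p-1})=q-1$ and
\begin{equation}\label{eq:shift}
p\,\Omega_{i+1}(a)-\Omega_i(a)=(q-1)a_i.
\end{equation}
Throughout, $\rb$, $\chi_1$, $\chi_2$ and $\chi$ are as above. We write $\chi|_{I_K}=\omega^n$ for the unique $n\in[1,p]^f$ with $n\ne\cst{p}$. The mod $p$ cyclotomic character restricts to $\omega^{\cst{e}}$ on $I_K$.

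\section{Serre weights and maximal pairs}

A Serre weight is an irreducible $\FFpb$-representation of $\GL_2(k)$, taken up to isomorphism. It has the form
\[
\sigma=\bigotimes_i\bigl({\det}^{b_i}\otimes\mathrm{Sym}^{r_i-1}k^2\bigr)\otimes_{k,\tau_i}\FFpb,\qquad r\in[1,p]^f,\quad b\in\ZZ^f,
\]
and giving $\sigma$ is the same as giving the pair $(r,\omega^b)$.

A crystalline representation has Hodge type $\sigma$ if, for each $i$, its Hodge--Tate weights are $\{b_i,b_i+r_i\}$ at one embedding of $K$ above $\tau_i$ and $\{0,1\}$ at the others. (The cyclotomic character has weight $1$.) The set $W(\rb)$ consists of those $\sigma$ for which $\rb$ has a crystalline lift of Hodge type $\sigma$. The set $L_\sigma\subseteq H^1(G_K,\FFpb(\chi))$ consists of the reductions of the crystalline extensions of Hodge type $\sigma$ of a lift of $\chi_2$ by a lift of $\chi_1$.

\begin{defn}
Given $\sigma$, put $A_i=[0,e-1]\cup[r_i,r_i+e-1]$. Let $\mathcal{S}(\sigma)$ be the set of pairs $(s,t)$ of elements of $\prod_iA_i$ such that
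\[
s_i+t_i=r_i+e-1\ \text{ for all $i$},\qquad \chi_1|_{I_K}=\omega^{b+s},\qquad \chi_2|_{I_K}=\omega^{b+t}.
\]
\end{defn}

\begin{thm}[Gee--Liu--Savitt, Wang]\label{thm:gls}
Let $\sigma$ be a Serre weight.
\begin{enumerate}
\item We have $\sigma\in W(\rss)$ if and only if $\mathcal{S}(\sigma)\ne\varnothing$.
\item We have $\sigma\in W(\rb)$ if and only if $\sigma\in W(\rss)$ and $c_{\rb}\in L_\sigma$.
\item If $\mathcal{S}(\sigma)\neq\varnothing$, it contains a unique pair $(s,t)$ such that $\Omega_i(t)\le\Omega_i(t')$ for all $i$ and all $(s',t')\in\mathcal{S}(\sigma)$.
\end{enumerate}
\end{thm}

Parts (1) and (2) are the main local results of \cite{gls15}, extended to $p=2$ in \cite{wan17}. Part (3) is \cite[Lem.~5.3.3]{gls15}; see also \cite[Prop.~6.5]{bs22}.

We call the pair in (3) the \emph{maximal pair} of $\sigma$. The set $A_i$ is stable under $d\mapsto r_i+e-1-d$, so any $t'\in\prod_iA_i$ with $\omega^{t'}=\omega^t$ belongs to a pair in $\mathcal{S}(\sigma)$. Summing the inequalities in (3) over $i$ therefore gives
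\begin{equation}\label{eq:min}
\sum_it_i\le\sum_it_i'\qquad\text{whenever }t'\in\prod_iA_i\text{ and }\omega^{t'}=\omega^t.
\end{equation}
This is all that Thms.~A and B require of maximality.

\begin{defn}\label{def:Jx}
Let $\sigma\in W(\rss)$ have maximal pair $(s,t)$. Put $J=\{i\mid t_i<r_i\}=\{i\mid s_i\ge e\}$ and
\[
x_i=\begin{cases}s_i-r_i&\text{if }i\in J,\\ s_i&\text{if }i\notin J,\end{cases}
\qquad\qquad
\ell_i=\begin{cases}x_i+1&\text{if }i-1\in J,\\ x_i&\text{if }i-1\notin J.\end{cases}
\]
\end{defn}

Thus $t_i=e-1-x_i$ for $i\in J$, and $t_i=r_i+e-1-x_i$ for $i\notin J$. In both cases $x_i\in[0,e-1]$, and
\begin{equation}\label{eq:room}
x_i>0\quad\Longrightarrow\quad t_i+1\in A_i.
\end{equation}

\begin{defn}
The \emph{exceptional weight} is the weight with $r=\cst{p}$ and $\omega^b=\chi_2|_{I_K}$.
\end{defn}

For this weight every $(s,t)\in\mathcal{S}(\sigma)$ has $\omega^t=1$. Hence it lies in $W(\rss)$ exactly when $\chi|_{I_K}=\omega^{\cst{e}}$, and its maximal pair is then $(\cst{p+e-1},\cst{0})$.

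\section{Explicit spaces of extensions}

We now recall the results of \cite{ste22}. That paper numbers the embeddings in the opposite direction and twists so that $b=\cst{0}$. We have translated its statements accordingly; compare \cite[\S3]{ste23}.

\subsection{The basis}

Let
\[
\mathcal{B}=\Bigl\{(m,i)\in\ZZ\times\ZZ/f\ZZ\Bigm| 0<m<\tfrac{ep(q-1)}{p-1},\ \ p\nmid m,\ \ m\equiv\Omega_i(n)\bmod (q-1)\Bigr\}.
\]
This set has $ef$ elements \cite[\S3.1]{ste22}. By \cite[Cor.~3.7]{ste22}, the space $H^1(G_K,\FFpb(\chi))$ has a basis consisting of classes $c_\alpha$ for $\alpha\in\mathcal{B}$, a class $c_{\mathrm{un}}$ if $\chi$ is trivial, and a class $c_{\mathrm{tr}}$ if $\chi$ is cyclotomic. Under local class field theory, $c_{(m,i)}$ is dual to an element built from the units $E([\lambda]\varpi^m)$ and the embedding $\tau_i$, where $E$ is the Artin--Hasse exponential. The details of the construction play no role here.

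\subsection{The subspaces}

We say that a pair $(N,i)\in\ZZ\times\ZZ/f\ZZ$ \emph{reduces to} $(m,i+\nu)\in\mathcal{B}$ if $N=p^\nu m$ with $\nu\ge0$. Since $p\nmid m$, a pair has at most one reduction, and $(pN,i)$ has the same reduction as $(N,i+1)$.

\begin{defn}\label{def:JAH}
Let $\sigma\in W(\rss)$ have maximal pair $(s,t)$. Put
\[
\xi_i=(q-1)s_i+\Omega_i(s-t),\qquad
\mathcal{I}_i=\begin{cases}\{t_i\}\cup[r_i,s_i-1]&\text{if }i\in J,\\ [0,s_i-1]&\text{if }i\notin J.\end{cases}
\]
Then $\JAH\subseteq\mathcal{B}$ is the set of reductions of the pairs $(\xi_i-d(q-1),i)$ with $i\in\ZZ/f\ZZ$ and $d\in\mathcal{I}_i$.
\end{defn}

\begin{thm}[{\cite[Thm.~4.16]{ste22}}]\label{thm:ste}
For $\sigma\in W(\rss)$, the space $L_\sigma$ is spanned by the $c_\alpha$ with $\alpha\in\JAH$, together with $c_{\mathrm{un}}$ if $\chi$ is trivial, and with $c_{\mathrm{tr}}$ if $\chi$ is cyclotomic and $\sigma$ is the exceptional weight.
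\end{thm}

\section{The main results}

\begin{hypo}\label{hyp}
From here to the end of \S\ref{sec:proof}, $\rb$ is mildly generic: $e\le n_i\le p-1$ for all $i$.
\end{hypo}

This covers the weakly generic case $n\in[e,p-e]^f$, and so also the \emph{strongly generic} case $n\in[e,p-1-e]^f$. For any $j\in\ZZ$ put
\[
m_{i,j}=\Omega_i(n)+j(q-1).
\]
If $0\le j<e$, then $0<m_{i,j}\le e(q-1)$ and $m_{i,j}\equiv n_i-j\not\equiv0\bmod p$. This exhibits $ef$ elements of $\mathcal{B}$, so
\begin{equation}\label{eq:B}
\mathcal{B}=\{(m_{i,j},i)\mid i\in\ZZ/f\ZZ,\ 0\le j<e\}.
\end{equation}
We write $c_{i,j}$ for the class indexed by $(m_{i,j},i)$. In view of Thm.~\ref{thm:ste}, the following statement gives Thm.~A.

\begin{thm}\label{thm:A}
For every $\sigma\in W(\rss)$ we have $\JAH=\{(m_{i,j},i)\mid i\in\ZZ/f\ZZ,\ 0\le j<\ell_i\}$.
\end{thm}

The proof is in \S\ref{sec:proof}. We first derive the packet decomposition from it.

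\begin{defn}
For $w\in[0,e]^f$, let $L_w$ be the span of the $c_{i,j}$ with $j<e-w_i$, together with $c_{\mathrm{un}}$ if $\chi$ is trivial. Put
\[
P_w=\{\sigma\in W(\rss)\mid L_\sigma\cap L_{\cst{0}}=L_w\}.
\]
We call $\rb$ \emph{tr\`es ramifi\'ee} if $c_{\rb}\notin L_{\cst{0}}$.
\end{defn}

\begin{thm}\label{thm:B}
If $\rb$ is tr\`es ramifi\'ee, then $W(\rb)$ consists of the exceptional weight alone. Otherwise $W(\rb)=\coprod_{w\le w^{\max}}P_w$ for some $w^{\max}\in[0,e]^f$.
\end{thm}

\begin{proof}
By Thms.~\ref{thm:ste} and \ref{thm:A}, each $\sigma\in W(\rss)$ lies in exactly one packet, namely $P_{\cst{e}-\ell}$. By Thm.~\ref{thm:gls}(2), we must decide when $c_{\rb}\in L_\sigma$. Expand $c_{\rb}$ in the basis.

If $\rb$ is tr\`es ramifi\'ee, then $\chi$ is cyclotomic and $c_{\mathrm{tr}}$ occurs in $c_{\rb}$. This rules out every non-exceptional weight. The exceptional weight lies in $W(\rss)$ and has $\ell=\cst{e}$, so its space $L_\sigma$ is the whole cohomology group.

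Otherwise, let $w_i^{\max}$ be the largest integer in $[0,e]$ such that no $c_{i,j}$ with $j\ge e-w_i^{\max}$ occurs in $c_{\rb}$. For $\sigma\in P_w$ we then have
\[
c_{\rb}\in L_\sigma\iff c_{\rb}\in L_w\iff w\le w^{\max}.\qedhere
\]
\end{proof}

\begin{rem}
Two of our conventions differ from those of \cite{ste23}. First, we index a basis vector by $m$ together with its embedding. When $n$ has period less than $f$, the integer $m_{i,j}$ does not determine $i$, and the embedding $\tau$ in \cite[Thm.~4.4]{ste23} must be read as the one attached to the basis vector. Second, $P_w$ is defined there by $L_\sigma=L_w$. Intersecting with $L_{\cst{0}}$ matters only for the exceptional weight when $\chi$ is cyclotomic. It places that weight in $P_{\cst{0}}$, where \cite[Prop.~4.7]{ste23} also counts it and where Thm.~B needs it.
\end{rem}

The next result, which is not needed for Thms.~A and B, corresponds to \cite[Props.~4.7 and 4.8]{ste23}.

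\begin{prop}\label{prop:size}
Let $\delta_w$ be the number of $i$ with $w_i\in\{0,e\}$. Let $\epsilon_w=1$ if $(n,w)$ equals $(\cst{e},\cst{0})$ or $(\cst{p-1-e},\cst{e})$, and let $\epsilon_w=0$ otherwise. Then $|P_w|\le2^{f-\delta_w}+\epsilon_w$, with equality if $\rb$ is strongly generic.
\end{prop}

\section{Proof of Theorem~\ref{thm:A}}\label{sec:proof}

\subsection{The carries}\label{sec:carries}

Fix $\sigma\in W(\rss)$ with maximal pair $(s,t)$. Since $\omega^{s-t}=\omega^n$, the numbers
\[
g_i=\frac{\Omega_i(n-s+t)}{q-1}
\]
are integers. We call them the \emph{carries}, because \eqref{eq:shift} gives
\begin{equation}\label{eq:carry}
s_i-t_i=n_i+g_i-pg_{i+1}.
\end{equation}

\begin{lem}\label{lem:carry}
If $\sigma$ is not exceptional, then the following hold for all $i$.
\begin{enumerate}
\item[(a)] We have $g_i\in\{0,1,2\}$.
\item[(b)] If $g_i=2$, then $t_i+1\notin A_i$, and hence $x_i=0$.
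\item[(c)] We have $i\in J$ if and only if $g_{i+1}=0$.
\end{enumerate}
\end{lem}

\begin{proof}
(a) We have $0\le s_j,t_j\le p+e-1$ and $e\le n_j\le p-1$. So every entry of $n-s+t$ lies in $[-(p-1),3(p-1)]$. Hence $-1\le g_i\le3$, and an extreme value requires every entry to be extreme. If $g_i=-1$, then $(s,t)=(\cst{p+e-1},\cst{0})$ and $\sigma$ is exceptional. If $g_i=3$, then $t=\cst{2(p-1)}$, and $t'=\cst{0}$ contradicts \eqref{eq:min}.

(b) Suppose that $g_i=2$ and $t_i+1\in A_i$, so that $s_i\ge1$. Regard the indices as integers, and let $h<i$ be the largest index with $(s_h,t_h)\ne(0,p-1)$. It exists, with $h\ge i-f$, because $s_{i-f}=s_i\ne0$. Whenever $g_{j+1}=2$, equation \eqref{eq:carry} and part (a) give
\[
t_j-s_j=2p-n_j-g_j\ge p-1,\qquad\text{with equality only if }g_j=2.
\]
Applying this for $j=i-1,\dotsc,h$ in turn gives $t_h-s_h\ge p-1$. By the choice of $h$, it follows that $t_h\ge p$.

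Now carry: for each $j=h,\dotsc,i-1$, subtract $p$ from entry $j$ of $t$ and add $1$ to entry $j+1$. The resulting tuple $t'$ has $\omega^{t'}=\omega^t$ and a smaller sum than $t$. If $h>i-f$, the change is
\[
(t_h,\,p-1,\dotsc,p-1,\,t_i)\longmapsto(t_h-p,\,0,\dotsc,0,\,t_i+1),
\]
where $t_h-p\in[0,e-1]$ and $t_i+1\in A_i$. If $h=i-f$, the two ends are the same entry. It becomes $t_i+1-p$, which lies in $[0,e-1]$ because $p<t_i+1\le p+e-1$. In both cases $t'\in\prod_jA_j$, contradicting \eqref{eq:min}. The last assertion follows from \eqref{eq:room}.

(c) If $g_{i+1}=0$, then $s_i\ge s_i-t_i=n_i+g_i\ge e$, so $i\in J$. Conversely, suppose that $i\in J$ and $g_{i+1}\ge1$. Then $s_i\ge e>t_i$, so
\[
1\le s_i-t_i=n_i+g_i-pg_{i+1}\le g_i-1\le1.
\]
Thus $g_i=2$ and $t_i+1=s_i\in A_i$, contradicting (b).
\end{proof}

\subsection{Reading off the basis vectors}\label{sec:read}

\begin{proof}[Proof of Theorem~\ref{thm:A}]
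By the definition of the carries, $\Omega_i(s-t)=m_{i,-g_i}$. So for every integer $d$,
\begin{equation}\label{eq:d}
\xi_i-d(q-1)=m_{i,\,s_i-d-g_i}.
\end{equation}
For $d=t_i$ we can also apply \eqref{eq:shift} to $s-t$, which gives
\begin{equation}\label{eq:t}
\xi_i-t_i(q-1)=p\,\Omega_{i+1}(s-t)=p\,m_{i+1,\,-g_{i+1}}.
\end{equation}
The set $\mathcal{I}_i$ is the interval $[s_i-x_i,s_i-1]$, with $t_i$ adjoined if $i\in J$. Use \eqref{eq:d} for the interval and \eqref{eq:t} for $t_i$. We find that $\JAH$ is the set of reductions of the pairs $(m_{i,j},i)$ with
\begin{equation}\label{eq:range}
j\in\begin{cases}[-g_i,\ x_i-g_i]&\text{if }i-1\in J,\\ [1-g_i,\ x_i-g_i]&\text{if }i-1\notin J.\end{cases}
\end{equation}

Suppose that $\sigma$ is not exceptional, and apply Lem.~\ref{lem:carry}. If $i-1\in J$, then $g_i=0$ and the interval in \eqref{eq:range} is $[0,x_i]$. If $i-1\notin J$, then either $g_i=1$ and the interval is $[0,x_i-1]$, or $g_i=2$, $x_i=0$ and the interval is empty. In every case it is $[0,\ell_i-1]$. By \eqref{eq:B} the corresponding pairs lie in $\mathcal{B}$, so they are their own reductions.

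If $\sigma$ is exceptional, then $J=\ZZ/f\ZZ$, $n=\ell=\cst{e}$ and $g=\cst{-1}$, so the interval is $[1,e]$. The pairs with $1\le j<e$ lie in $\mathcal{B}$. Applying \eqref{eq:shift} to $n$ gives $m_{i,e}=p\,m_{i+1,0}$, so the pair with $j=e$ reduces to $(m_{i+1,0},i+1)$. Hence $\JAH=\mathcal{B}$, as required.
\end{proof}

This completes the proofs of Thms.~A and B.

\subsection{Counting the weights in a packet}

\begin{proof}[Proof of Prop.~\ref{prop:size}]
The exceptional weight occurs exactly when $n=\cst{e}$, and it then lies in $P_{\cst{0}}$. We count the other weights with $\ell=\cst{e}-w$. The set $J$ must contain $i-1$ if $\ell_i=e$, and must omit it if $\ell_i=0$. This leaves $2^{f-\delta_w}$ choices, each of which determines $x\in[0,e-1]^f$. Fix one choice and put $y_i=n_i+e-1-2x_i$. By Lem.~\ref{lem:carry}(c), equation \eqref{eq:carry} becomes
\begin{equation}\label{eq:r}
g_{i+1}=0,\ \ r_i=y_i+g_i\quad(i\in J),\qquad\qquad r_i=pg_{i+1}-y_i-g_i\quad(i\notin J).
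\end{equation}
So $g$ determines $r$, $t$ and $\omega^b$, and hence $\sigma$.

As $1\le r_i\le p$, we have $g_{i+1}=1+\lfloor(y_i+g_i)/p\rfloor$ for $i\notin J$. If $J\ne\varnothing$, there is therefore at most one possible $g$. If $J=\varnothing$, then $g\in\{1,2\}^f$ and each $g_{i+1}$ is a non-decreasing function of $g_i$, so two distinct solutions must be $\cst{1}$ and $\cst{2}$. If both come from weights, then Lem.~\ref{lem:carry}(b) gives $x=\cst{0}$ and \eqref{eq:r} gives $y=\cst{p-2}$. This means $(n,w)=(\cst{p-1-e},\cst{e})$, and the upper bound follows.

Now let $\rb$ be strongly generic, so that $y_i\in[1,p-2]$. Given $(J,x)$ as above, put $g_{i+1}=0$ for $i\in J$ and $g_{i+1}=1$ for $i\notin J$. Then \eqref{eq:r} defines $r\in[1,p-1]^f$. If $(n,w)=(\cst{p-1-e},\cst{e})$, consider also $g=\cst{2}$, which gives $r=\cst{p}$. In either case define $(s,t)$ from $(J,x)$ by the formulae of Defn.~\ref{def:Jx}, and define $\sigma$ by $\omega^{b+t}=\chi_2|_{I_K}$. Then \eqref{eq:carry} holds, so $\Omega_i(n-s+t)=(q-1)g_i$ and $(s,t)\in\mathcal{S}(\sigma)$. The weight $\sigma$ is not exceptional: in the first case $r\neq\cst{p}$, and in the second $\omega^t=\omega^{\cst{e}}\ne1$.

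Let $(s',t')$ be the maximal pair of $\sigma$, with carries $g'\ge\cst{0}$. Then $g=g'+2u$, where $u_i=\Omega_i(t-t')/(q-1)$ is a non-negative integer. In the first case this forces $u=\cst{0}$. In the second it forces $u\in\{0,1\}^f$, and $t=\cst{p+e-1}$. There $u_i=1$ would give $t_i'=t_i+1-pu_{i+1}\in\{e,p+e\}$, and neither value lies in $A_i$. So $(s,t)$ is maximal in both cases. By Lem.~\ref{lem:carry}(c), $\sigma$ has the prescribed $J$, and hence the prescribed $x$. Thus every possibility counted above occurs.
\end{proof}

\section{A remark on the genericity hypothesis}\label{sec:generic}

For $e=1$, mild and weak genericity coincide. For $e=2$, mild genericity is the condition $n_i\in[2,p-1]$ under which Thm.~\ref{thm:A} was expected to hold in \cite[\S6]{ste23}. In general it allows $e\le p-1$, whereas weak genericity requires $e\le p/2$.

Hypo.~\ref{hyp} is exactly the condition under which the labelling \eqref{eq:B} is available. Indeed, $p$ divides $m_{i,n_i}$, which is one of the listed integers if $n_i<e$, and $p$ divides $m_{i,0}$ if $n_i=p$. We make no claim about packets outside this range.

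Within the range, packets can be empty. Take $p=5$, $e=2$, $f=1$ and $n=4$, which is mildly but not weakly generic. Then $W(\rss)$ has three elements, with
\[
(r,s,t)=(3,4,0),\quad(5,5,1),\quad(1,1,1).
\]
Their carries are $0,0,1$ and their values of $\ell$ are $2,1,1$. Hence $|P_0|=1$, $|P_1|=2$ and $P_2=\varnothing$.

\begin{thebibliography}{CEGM17}

\bibitem[BLGG13]{blgg13} T.~Barnet-Lamb, T.~Gee and D.~Geraghty, \emph{Serre weights for rank two unitary groups}, Math. Ann. \textbf{356} (2013).

\bibitem[BS22]{bs22} R.~Bartlett and M.~F.~A.~Steinmetz, \emph{Explicit Serre weights for $\GL_2$ via Kummer theory}, arXiv:2207.00402.

\bibitem[BDJ10]{bdj10} K.~Buzzard, F.~Diamond and F.~Jarvis, \emph{On Serre's conjecture for mod $\ell$ Galois representations over totally real fields}, Duke Math. J. \textbf{155} (2010).

\bibitem[CEGM17]{cegm17} F.~Calegari, M.~Emerton, T.~Gee and L.~Mavrides, \emph{Explicit Serre weights for two-dimensional Galois representations}, Compos. Math. \textbf{153} (2017), 1893--1907.

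\bibitem[DDR16]{ddr16} L.~Demb\'el\'e, F.~Diamond and D.~P.~Roberts, \emph{Serre weights and wild ramification in two-dimensional Galois representations}, Forum Math. Sigma \textbf{4} (2016); arXiv:1603.07708.

\bibitem[DS15]{ds15} F.~Diamond and D.~Savitt, \emph{Serre weights for locally reducible two-dimensional Galois representations}, J. Inst. Math. Jussieu \textbf{14} (2015); arXiv:1304.7649.

\bibitem[GLS15]{gls15} T.~Gee, T.~Liu and D.~Savitt, \emph{The weight part of Serre's conjecture for $\GL(2)$}, Forum Math. Pi \textbf{3} (2015); arXiv:1309.0527.

\bibitem[Ser87]{ser87} J.-P.~Serre, \emph{Sur les repr\'esentations modulaires de degr\'e $2$ de $\Gal(\overline{\QQ}/\QQ)$}, Duke Math. J. \textbf{54} (1987).

\bibitem[Ste22]{ste22} M.~F.~A.~Steinmetz, \emph{Explicit Serre weights for two-dimensional Galois representations over a ramified base}, Trans. Amer. Math. Soc. \textbf{375} (2022), 8739--8767.

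\bibitem[Ste23]{ste23} M.~F.~A.~Steinmetz, \emph{Packets of Serre weights for generic locally reducible two-dimensional Galois representations}, arXiv:2301.09720.

\bibitem[Wan17]{wan17} X.~Wang, \emph{Weight elimination in two dimensions when $p=2$}, arXiv:1711.09035.

\end{thebibliography}

\end{document}
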